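\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,indentfirst}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}

\title{\bf Nonlocal Linearization and Stability of Interaction Solutions of the (2+1)-dimensional Higher Order Broer-Kaup System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} The Cauchy problem of the (2+1)-dimensional higher-order Broer-Kaup (HBK) system is linearized near its solitons and multiple resonant solitons. A necessary and sufficient condition is obtained for these waves to be nonlinearly stable in the whole plane under compactly supported perturbations. A stable wave converges on every horizontal strip, at the optimal rate $t^{-1/3}$, to a wave of the same family with shifted phases. For every other wave there are arbitrarily small perturbations whose solution breaks down in finite time or does not exist at all.

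\section{Introduction}

Integrable partial differential equations have large families of explicit solutions. They can be constructed by the inverse scattering transformation \cite{GGKM}, Painlev\'e analysis \cite{WTC}, nonlocal symmetries and the consistent tanh expansion (CTE) \cite{CL,HC}, among other methods. The last three of these give little information about nearby solutions. In particular, they do not tell whether a wave survives a small disturbance.

The (2+1)-dimensional HBK system arises from symmetry constraints of the KP equation \cite{LH}. Its Painlev\'e test and many exact solutions are given in \cite{LL,Lin,LGZ}. Xin \cite{Xin} (see also \cite{XLL}) localized its residual symmetry, found the corresponding finite transformation, and obtained interaction solutions by the CTE method. The symmetry and all the solutions of \cite{Xin} are subject to the constraint $v=u_y$, which a general perturbation violates. For the second-order analogue, the Boiti-Leon-Pempinelli system, a spectral transform was developed in \cite{BLP,PG}, and differential constraints and Laplace transformations were studied in \cite{MP}. For the KP-II equation, nonlinear stability of a line soliton is known \cite{Miz,Pom}, and spectral stability of resonant Y-solitons was studied recently \cite{MizY}. We know of no stability result for the (2+1)-dimensional HBK system.

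Here the constraint is removed, and the stability problem is settled for all the waves
\[
u=\partial_x\ln\sum_{j=0}^N b_j(y)e^{k_jx-4k_j^3t},\qquad k_0<\dots<k_N .
\]
Such a wave is stable if and only if $k_0=0$ and every ratio $b_j/b_{j-1}$ is bounded for $y\ge0$. For example, the tanh soliton of \cite{Xin} is unstable in the strongest sense. Our linearization is a version, without decay assumptions, of the Gelfand-Levitan method for the hyperbolic Dirac system \cite{Niz,FS}. It uses squared eigenfunction potentials \cite{Oev} and Krein's equation for resolvent kernels \cite{GK}. The use of exponential weights goes back to \cite{PW}. The new results are the stability criterion and the asymptotics, Theorems 2 and 3.

The plan is the following. In Sec.2, the system is linearized. In Sec.3, the linear equations are solved and estimated. In Sec.4, the stable and unstable interaction solutions are determined. Sec.5 is a summary, and the algebraic identities are checked in the Appendix.

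\section{Nonlocal linearization of (2+1)-dimensional HBK System}

The HBK system reads
\begin{equation}\label{hbk}
\begin{array}{l}
u_{yt}+4(u_{xx}+u^3-3uu_x+3uw)_{xy}+12(uv)_{xx}=0,\\
v_t+4(v_{xx}+3vu^2+3uv_x+3vw)_x=0,\\
w_y-v_x=0 .
\end{array}
\end{equation}
Fix $N\ge1$, real numbers $k_0<\dots<k_N$, and smooth functions $b_j(y)>0$ with $b_j'/b_j$ bounded. Put $e[\kappa]=e^{\kappa x-4\kappa^3t}$ and $e_j=e[k_j]$. The truncated Painlev\'e expansion with a constant seed gives the solution
\begin{equation}\label{wave}
\Phi=\sum_{j=0}^Nb_j(y)e_j,\qquad \bar u=(\ln\Phi)_x,\quad \bar v=(\ln\Phi)_{xy},\quad \bar w=(\ln\Phi)_{xx}.
\end{equation}
For $N=1$ it is a variable separation soliton, and for $N>1$ it is a resonant soliton which splits into $N$ kinks. We divide $\Phi$ by $b_0$, so that $b_0=1$.

Let $u_0,v_0$ be smooth functions supported in a rectangle. After a translation, the rectangle is $D=[-R,0]\times[0,Y]$. A \emph{solution of the Cauchy problem} on $[0,T)$ is a smooth real solution of (\ref{hbk}) on $\R^2\times[0,T)$ such that
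\begin{equation}\label{cp}
(u,v)=(\bar u+u_0,\bar v+v_0)\ \text{ for }t=0,\qquad (u,v,w)=(\bar u,\bar v,\bar w)\ \text{ for }y\le0,
\end{equation}
and $u,u_y,v$ are bounded on each set $\R\times[0,Y']\times[0,T']$ with $T'<T$. The second condition in (\ref{cp}) fixes the integration in $w_y=v_x$. The reflection $(y,v)\to(-y,-v)$ gives the opposite convention.

Set $r=v-u_y$ and $h=w-u_x$. Then (\ref{hbk}) is equivalent to
\begin{equation}\label{red}
\begin{array}{l}
[u_t+4(u_{xx}+3uu_x+u^3+3uh)_x]_y+12(ur)_{xx}=0,\\
r_t+4(r_{xx}-3ur_x+3u^2r+3hr)_x=0,\qquad h_y=r_x .
\end{array}
\end{equation}
Introduce
\[
Lf=f_t+4f_{xxx}+12hf_x+12zf,\qquad L^\dagger g=g_t+4g_{xxx}+12(hg)_x-12zg,
\]
\[
J(f,g)=4(f_{xx}g-f_xg_x+fg_{xx}+3hfg),
\]
so that
\begin{equation}\label{lag}
gLf+fL^\dagger g=(fg)_t+J(f,g)_x .
\end{equation}
If $u=p_x/p$, $r=pq$ and $z_y=(ur)_x$, the first two equations of (\ref{red}) become $(Lp/p)_{xy}=0$ and $(pq)_t+J(p,q)_x=0$. Hence every solution of
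\begin{equation}\label{sys}
Lp=0,\qquad L^\dagger q=0,\qquad h_y=(pq)_x,\qquad z_y=(p_xq)_x
\end{equation}
with $p>0$ gives a solution of (\ref{hbk}). The wave (\ref{wave}) is the case $p=\Phi$, $q=h=z=0$.

Conversely, take a solution of the Cauchy problem, and put $z=\int_0^y(ur)_x\,dy$ and $\hat p=\Phi\exp\int_0^x(u-\bar u)\,dx$. Then $(L\hat p/\hat p)_x$ is independent of $y$ and vanishes for $y\le0$. So $L\hat p=c(y,t)\hat p$, and $p=\hat p\exp(-\int_0^tc\,dt)$, $q=r/p$ solve (\ref{sys}). For $y\le0$ we have $p=\Phi$ and $q=h=z=0$. The initial values are
\begin{equation}\label{init}
p^0=\Phi\exp\int_0^xu_0\,dx,\qquad q^0=(v_0-u_{0y})/p^0 .
\end{equation}

Suppose that the last two equations of (\ref{sys}) hold, and that $f_y=-p\chi$, $g_y=-q\theta$, $\chi_x=fq$, $\theta_x=pg$. Then (see the Appendix)
\begin{gather}
(Lf)_y=-\chi Lp-p\big(\chi_t+J(f,q)\big),\qquad (L^\dagger g)_y=-\theta L^\dagger q-q\big(\theta_t+J(p,g)\big),\label{idA}\\
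(fg)_y=-(\chi\theta)_x,\qquad J(f,g)_y=-\chi J(p,g)-\theta J(f,q).\label{idB}
\end{gather}
Define the potential
\[
\Omega(f,g)=\int_0^xfg\,dx-\int_0^tJ(f,g)|_{x=0}\,dt,
\]
and write $\Omega_0$ for it when $h=0$. By (\ref{lag}),
\begin{equation}\label{om}
\Omega_x=fg,\qquad \Omega_t+J(f,g)=\int_0^x(gLf+fL^\dagger g)\,dx .
\end{equation}
From now on, the arguments $x,t$ are suppressed, and $s,s',s''$ denote values of $y$.

\emph{Direct map.} Given $p,q,h$, solve
\begin{equation}\label{tr}
f_y=-p\,\Omega(f,q),\quad f(s,s)=p(s);\qquad g_y=-q\,\Omega(p,g),\quad g(s,s)=q(s)
\end{equation}
for $f(y,s)$ and $g(y,s)$, and put $P(s)=f(0,s)$, $Q(s)=g(0,s)$. On a compact $(x,t)$-rectangle containing the origin, $\Omega$ is a bounded bilinear map on the functions with continuous derivatives $\partial_x^i\partial_t^j$, $i,j\le n$, for each $n\ge2$. Thus (\ref{tr}) consists of linear ODEs in a Banach space, and has a unique smooth solution. At $t=0$ only $p,q$ are involved. We denote by $P^0,Q^0$ the image of (\ref{init}).

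\emph{Inverse map.} Given $P,Q$, let $M(s,s')=\Omega_0(P(s),Q(s'))$. Let $M_y$ be the integral operator with this kernel on the interval from $0$ to $y$, and let $\tau(y)=\det(I+M_y)$ be its Fredholm determinant. If $\tau\ne0$, solve
\begin{equation}\label{gl}
f(y,s)+\int_0^yM(s,s')f(y,s')\,ds'=P(s),\qquad g(y,s)+\int_0^yg(y,s')M(s',s)\,ds'=Q(s),
\end{equation}
and put $p(y)=f(y,y)$, $q(y)=g(y,y)$.

We call $F$ an \emph{Airy solution} if $F_t+4F_{xxx}=0$. We call it \emph{exponentially bounded} if $|F|\le Ce^{C|x|}$, locally uniformly in the other variables.

\medskip
\textbf{Theorem 1} (a) Let $P,Q$ be smooth Airy solutions on $\R^2\times[0,T)$ with $\tau\neq0$ and $p>0$ everywhere. Then
\begin{equation}\label{sol}
u=(\ln p)_x,\qquad v=(\ln p\tau)_{xy},\qquad w=(\ln p\tau)_{xx}
\end{equation}
solve (\ref{hbk}).

(b) Every solution of the Cauchy problem has the form (\ref{sol}), with $\tau>0$ and $p>0$ everywhere. Here $P,Q$ are exponentially bounded Airy solutions with initial values $P^0,Q^0$.

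(c) At $t=0$, the direct and inverse maps are inverse to each other.

\textbf{Proof} (a) Let $K(y;s,s')$ be the resolvent kernel, defined by
\[
K(y;s,s')+\int_0^yM(s,s'')K(y;s'',s')\,ds''=M(s,s').
\]
We omit its first argument. Differentiating the integral equations, and using $M_x=P(s)Q(s')$, gives
\begin{equation}\label{kr}
\begin{array}{c}
K_y(s,s')=-K(s,y)K(y,s'),\qquad f_y(y,s)=-pK(s,y),\qquad g_y(y,s')=-qK(y,s'),\\[2pt]
K_x(s,s')=f(y,s)g(y,s'),\qquad (\ln\tau)_y=K(y,y).
\end{array}
\end{equation}
Define $h=\int_0^y(pq)_x\,dy$ and $z=\int_0^y(p_xq)_x\,dy$. Then $pq=(\ln\tau)_{xy}$ and $h=(\ln\tau)_{xx}$. Moreover, (\ref{idA}) and (\ref{idB}) apply with $\chi=K(s,y)$ and $\theta=K(y,s')$. The function $\nu(s,s')=K_t(s,s')+J(f(y,s),g(y,s'))$ therefore satisfies
\[
\nu_y(s,s')=-\nu(s,y)K(y,s')-K(s,y)\nu(y,s').
\]
It vanishes at $y=0$ by (\ref{om}). Gronwall's inequality for $\sup_{s,s'}|\nu|$, taken over a compact interval, gives $\nu=0$. Now (\ref{idA}) reads $(Lf)_y(y,s)=-K(s,y)(Lf)(y,y)$, and $Lf=0$ at $y=0$. Hence $Lf=0$, and in the same way $L^\dagger g=0$. Taking $s=y$ gives (\ref{sys}).

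(b) Apply the direct map to the solution of (\ref{sys}) constructed above. By (\ref{idA}) and (\ref{om}), we have $(Lf)_y=-p\int_0^xqLf\,dx$, and $Lf=0$ at $y=s$. So $Lf=0$, and similarly $L^\dagger g=0$. At $y=0$ this says that $P,Q$ are Airy solutions.

Put $K(s,s')=\Omega(f(y,s),g(y,s'))$. By (\ref{idB}) and (\ref{om}), the function $K_y(s,s')+K(s,y)K(y,s')$ has zero $x$- and $t$-derivatives. It vanishes at $x=t=0$, so it is zero. It follows that each of the two functions
\[
K(s,s')+\int_0^yK(s,s'')M(s'',s')\,ds''-M(s,s'),\qquad f(y,s)+\int_0^yK(s,s'')P(s'')\,ds''-P(s),
\]
denoted by $\Delta(y,s)$, satisfies $\Delta_y(y,s)=-K(s,y)\Delta(y,y)$ and $\Delta(0,s)=0$. Both therefore vanish. The first identity shows that $I+M_y$ is injective. Thus $\tau\ne0$, and $\tau>0$ because $\tau(0)=1$. The second identity is then the first equation of (\ref{gl}). The equation for $g$ is obtained in the same way.

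For the bounds, let $|u|,|r|\le C_0$ on $\R\times[0,Y']\times[0,T']$. Then $|p|+|q|\le Ce^{C_0|x|}$, and $|p(x)q(x')|\le C_0e^{C_0|x-x'|}$ for equal $y,t$. The term $\Omega(f,q)|_{x=0}$ is bounded on compact sets of $(y,s,t)$. So the quantity $n(y)=\sup_{|x|\le X}e^{-(C_0+1)|x|}|f|$ obeys $n(y)\le C+C_0\int_y^sn$ for $0\le y\le s\le Y'$, with $C$ independent of $X$. This bounds $P$, and $Q$ is treated alike. For $s\le0$ we have $P=\Phi$ and $Q=0$.

(c) At $t=0$ we have $\Omega(f,g)=\int_0^xfg\,dx$. The derivation of (\ref{gl}) in (b) then uses only the first identity of (\ref{idB}). Conversely, $K=0$ at $x=t=0$, so (\ref{kr}) implies (\ref{tr}). \qed

\textbf{Remark 1:} By Theorem 1, adding Airy solutions to $P$ and $Q$ is a local group of nonlocal symmetries. If $Q=0$, then $p=P$, $\tau=1$ and $v=u_y$. In this case $P\to P+\lambda P_1$ has the generator $(\phi_x,\phi_{xy},\phi_{xx})$ with $\phi=P_1/P$, which is the residual symmetry of \cite{Xin}. The function $Q$ describes the perturbations which leave the constraint $v=u_y$.

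\section{Exact solutions of the linear equations}

\subsection{The Airy flow}

Let $S(t)$ be the Fourier multiplier $e^{4i\xi^3t}$. It is the convolution with $(12t)^{-1/3}{\rm Ai}(x/(12t)^{1/3})$.

\medskip
\textbf{Lemma 1} An exponentially bounded Airy solution $F$ is determined by its initial value.

\textbf{Proof} Let $F|_{t=0}=0$ and $|F|\le Ce^{C|x|}$. The Airy solution $\psi=S(t-t_1)e^{-(x-a)^2}$ and its derivatives are $O(e^{-(C+1)|x|})$ for $|t-t_1|\le1/(100(C+1))$, as one sees by shifting the contour in its Fourier integral. So $\int F\psi\,dx$ is constant there. For $t_1$ in this range from $0$, we get $\int F(x,t_1)e^{-(x-a)^2}dx=0$ for all $a$. By uniqueness of the Laplace transform, $F(\cdot,t_1)=0$. Now repeat the step. \qed

Thus the Cauchy problem has at most one solution. If the exponentially bounded Airy solutions with data $P^0,Q^0$ do not give $\tau>0$ and $p>0$ on $\R^2\times[0,T)$, it has no solution on $[0,T)$.

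Let $\kappa>0$, and let $F$ be an exponentially bounded Airy solution such that $e^{\kappa x}F^0$ is a Schwartz function, where $F^0=F|_{t=0}$. Lemma 1 gives
\begin{equation}\label{wt}
e[\kappa]F=S_\kappa(t)(e^{\kappa x}F^0),\qquad S_\kappa(t)=\text{the multiplier }\exp[(4i\xi^3-12\kappa\xi^2-12i\kappa^2\xi)t].
\end{equation}
Put $\Lambda=(1+t)^{-1/3}$, and let $\|\cdot\|$ be the norm of $W^{2,1}(\R)$. For Schwartz functions $\varphi$ and $t\ge0$,
\begin{equation}\label{airy}
|S(t)\varphi|+|S_\kappa(t)\varphi|\le C\Lambda\|\varphi\|,\qquad \Big|\int_x^\infty S(t)\varphi\,dx\Big|\le C\|\varphi\|.
\end{equation}
These bounds follow from $|\hat\varphi|\le C\|\varphi\|/(1+\xi^2)$ and the boundedness of ${\rm Ai}$ and $\int_x^\infty{\rm Ai}$. If $\varphi$ is supported in $[-R,0]$, then also
\begin{equation}\label{l1}
\|S_\kappa(t)\varphi\|_{L^1}\le C\|\varphi\|.
\end{equation}
Indeed, for $\psi=S_\kappa(t)\varphi$, Plancherel's theorem gives $\|\psi\|_{L^2}\le C(1+t)^{-1/4}\|\varphi\|$ and $\|(x-12\kappa^2t)\psi\|_{L^2}\le C(1+t)^{1/4}\|\varphi\|$. The product of these two norms controls $\|\psi\|_{L^1}^2$.

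Suppose that $Q^0$ is supported in $[-R,0]$, and that $F$ is an Airy solution whose $x$-derivatives up to order two are exponentially bounded. By (\ref{wt}), $Q=S(t)Q^0$ decays faster than every exponential as $x\to+\infty$. Therefore
\begin{equation}\label{inf}
\Omega_0(F,Q)=-\int_x^\infty FQ\,dx,
\end{equation}
since both sides have the same derivatives and vanish at $x=t=0$.

\medskip
\textbf{Lemma 2} Let $0\ne\eta\in C_c^\infty(\R)$ be real, $t>0$ and $\omega>0$. There is no constant $C$ such that $S(t)\eta\ge-Ce^{\omega x}$ for all $x\le0$.

\textbf{Proof} Let $G=S(t)\eta$ and $\tilde\eta(\zeta)=\int e^{\zeta x}\eta\,dx$. For ${\rm Re}\,\zeta\ge0$ we have $\int e^{\zeta x}G\,dx=e^{4\zeta^3t}\tilde\eta(\zeta)$. The right side is entire, and so is $\int_0^\infty e^{\zeta x}G\,dx$. Hence $\int_{-\infty}^0e^{\zeta x}(G+Ce^{\omega x})\,dx$ continues holomorphically to ${\rm Re}\,\zeta>-\omega$.

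Landau's theorem \cite[Ch.~II, \S5]{Wid} states that the abscissa of convergence of the Laplace transform of a nonnegative function, if finite, is a singular point. So if $G+Ce^{\omega x}\ge0$ for $x\le 0$, then $e^{\zeta x}G\in L^1(\R)$ for all ${\rm Re}\,\zeta>-\omega$. In that case $e^{4\zeta^3t}\tilde\eta(\zeta)$ is bounded on the line $\zeta=-\omega/2+i\xi$, that is, $|\tilde\eta(-\omega/2+i\xi)|\le C'e^{-6\omega t\xi^2}$. Then $\eta$ is real analytic. As it has compact support, it is zero, a contradiction. \qed

\subsection{Linear data of a perturbed wave}

In this subsection $k_0=0$ and $\ep=\|u_0\|_{C^6}+\|v_0\|_{C^6}\le1$. The constants in $\lesssim$ and $O(\cdot)$ depend on the wave and on $D$. Put
\[
E_j=e_0+\dots+e_j,\qquad E=E_N\ge1,\qquad m_i(s)=\int e^{k_ix}Q^0(x,s)\,dx .
\]
The $j$th kink has speed $c_j=4(k_{j-1}^2+k_{j-1}k_j+k_j^2)$. Choose numbers with
\[
12k_{j-1}^2<\gamma_j<c_j<\gamma_j'<12k_j^2,
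\]
and let $\Sigma_j$ be the sector $\gamma_jt\le x\le\gamma_j't$, for $1\le j\le N$.

\medskip
\textbf{Lemma 3} There are smooth exponentially bounded Airy solutions $P=\Phi+\Pi$ and $Q$ with data $P^0,Q^0$. Here $\Pi(s)=0$ for $s\le0$, and $Q(s')=0$ for $s'\notin[0,Y]$. For $F=\Pi(s)$ or $\Pi_s(s)$, for $Q=Q(s')$, and for all $x\in\R$, $t\ge0$,
\begin{gather}
|F|\lesssim\ep,\qquad |F_x|+|F_{xx}|\lesssim\ep\Lambda,\qquad E(|Q|+|Q_x|)\lesssim\ep\Lambda,\label{e1}\\
|\Omega_0(e_j,Q)|\lesssim\ep,\qquad E|\Omega_0(e_j,Q)|\lesssim\ep E_j,\qquad E|\Omega_0(F,Q)|\lesssim\ep^2.\label{e2}
\end{gather}
In $\Sigma_j$, for some $\delta>0$, the functions
\begin{equation}\label{e3}
F,\qquad \Omega_0(F,Q),\qquad \Omega_0(e_i,Q)\ \ (i<j),\qquad \Omega_0(e_i,Q)+m_i\ \ (i\ge j)
\end{equation}
are $O(\ep e^{-\delta t})$. All bounds are locally uniform in $s\ge0$. They are uniform in $s\geq0$ if the $b_j$ are bounded for $y\ge0$.

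\textbf{Proof} At $t=0$, Eqs.(\ref{tr}) are $f_y=-p^0\int_0^xfq^0\,dx$ and $g_y=-q^0\int_0^xp^0g\,dx$, and $q^0$ is supported in $D$. So $Q^0$ is supported in $D$, and $\Pi^0=P^0-\Phi$ vanishes for $x\ge0$. For $x\le-R$, the function $p^0$ is a combination of the $e^{k_jx}$, and $\int_0^xfq^0\,dx$ does not depend on $x$. Hence $\Pi^0=\sum d_j(s)e^{k_jx}$ there.

For $0\le s\le Y$, Gronwall's inequality in $C^4([-R-1,0])$ shows that $Q^0$, $\Pi^0$ and $\Pi^0_s$ are $O(\ep)$ in this space, and that $Q^0=q^0+O(\ep^2)$. For $\Pi^0_s$, note that $f_s$ solves the same equation as $f$, with the value $p^0_y+p^0\int_0^xp^0q^0dx$ at $y=s$. It follows that $d_j,d_j'=O(\ep)$. For $s\ge Y$ we have $f(Y,s)=\Phi(s)$. Thus $\Pi^0(s)=\sum b_j(s)\Pi^0_j$, with functions $\Pi_j^0$ of the same kind which do not depend on $s$.

Fix a smooth function $H^0$ equal to $1$ for $x\le-R$ and to $0$ for $x\ge0$. Let $H=-\int_x^\infty S(t)H^0_x\,dx$. It is a bounded Airy solution with data $H^0$. Since $k_j>0$ for $j\ge1$, the data of $F$ can be written as $F^0=dH^0+F_1^0$. Here $d=O(\ep)$, and $F_1^0$ is a Schwartz function of size $O(\ep)$ in $W^{4,1}$. We set $F=dH+S(t)F_1^0$ and $Q=S(t)Q^0$. Now (\ref{e1}) follows from (\ref{wt}) and (\ref{airy}).

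The first bound in (\ref{e2}) follows from (\ref{inf}), with (\ref{airy}) for $j=0$ and (\ref{l1}) for $j\ge1$. For $i>j$,
\[
e_i\Big|\int_x^\infty e_jQ\,dx\Big|\le e_i\,\sup|e_iQ|\int_x^\infty\frac{e_j}{e_i}\,dx\lesssim\ep e_j ,
\]
which gives the second bound. The same estimate gives $e_i|\Omega_0(F,Q)|\lesssim\ep^2$ for $i\ge1$. For $i=0$, the part $S(t)F_1^0$ contributes $O(\ep^2)$ by conservation of the $L^2$ norm. For the part $dH$, write $Q=-m_0H_x+Z_x$, where $Z=S(t)Z^0$ and $Z^0\in C_c^\infty$ has size $O(\ep)$ in $H^1$. Then
\[
\int_x^\infty HQ\,dx=\tfrac12m_0H^2-HZ-\int_x^\infty H_xZ\,dx=O(\ep),
\]
because $\|H_x\|_{L^2}$ and $\|Z\|_{H^1}$ are conserved. This proves (\ref{e2}).

For every fixed $\kappa>0$, (\ref{wt}) and (\ref{airy}) give $e[\kappa](|F|+|Q|)\lesssim\ep$. A small $\kappa$ gives the first two bounds in (\ref{e3}). Next,
\[
e_i/e[\kappa]=\exp\{(k_i-\kappa)(x-4(k_i^2+k_i\kappa+\kappa^2)t)\}.
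\]
For $i<j$ we take $\kappa$ slightly above $k_i$, and find $\int_x^\infty|e_iQ|\,dx\lesssim\ep e^{-\delta t}$ in $\Sigma_j$. For $i\ge j$ we take $\kappa$ slightly below $k_i$, and find $\int_{-\infty}^x|e_iQ|\,dx\lesssim\ep e^{-\delta t}$. Finally, $\int_\R e_iQ\,dx=m_i$ by (\ref{wt}). \qed

\section{Stability of interaction solutions for the HBK system}

We call the wave (\ref{wave}) \emph{stable} if for every $D$ there are $\ep_0,C>0$ with the following property. Whenever $\ep=\|u_0\|_{C^6}+\|v_0\|_{C^6}\le\ep_0$, the Cauchy problem has a solution on $[0,\infty)$, and
\begin{equation}\label{stab}
|u-\bar u|+|v-\bar v|+|w-\bar w|\le C\ep\quad\text{on }\R^2\times[0,\infty).
\end{equation}
We shall prove that stability is equivalent to the condition
\begin{equation}\label{crit}
k_0=0\qquad\text{and}\qquad \sup_{y\ge0}\,b_j(y)/b_{j-1}(y)<\infty\quad(j=1,\dots,N).
\end{equation}

For a kernel $M$ and a function $b$, let $\mathcal R[M]b\,(y)$ be the value of $(I+M_y)^{-1}b$ at $s=y$. For $k_0=0$ and small $\ep$, define
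\begin{equation}\label{phase}
M^j(s,s')=-\sum_{n\ge j}b_n(s)m_n(s'),\qquad B^j_i=\mathcal R[M^j]b_i,\qquad b_0^\infty=1,\qquad \frac{b_j^\infty}{b^\infty_{j-1}}=\frac{B^j_j}{B^j_{j-1}} .
\end{equation}
Explicitly,
\begin{equation}\label{B}
B_i^j(y)=b_i(y)+\sum_{n\ge j}b_n(y)\int_0^ym_n(s)\,\big((I+M^j_y)^{-1}b_i\big)(s)\,ds .
\end{equation}
The integrals are $O(\ep)$, and they are constant for $y\ge Y$. Under (\ref{crit}), it follows that $b_j^\infty=b_j(1+O(\ep))$ uniformly in $y$. Let $(u^\infty,v^\infty,w^\infty)$ be the wave (\ref{wave}) given by $\Phi^\infty=\sum b_j^\infty e_j$.

\medskip
\textbf{Theorem 2} If (\ref{crit}) holds, then the wave (\ref{wave}) is stable. Moreover, for $\ep\le\ep_0$ and every $Y'>0$,
\begin{equation}\label{asy}
\sup_{x\in\R,\ y\le Y'}\big(|u-u^\infty|+|v-v^\infty|+|w-w^\infty|\big)\le C(Y')\,\ep\,(1+t)^{-1/3}.
\end{equation}

\textbf{Proof} \emph{Stability.} Take $P,Q$ from Lemma 3. For $y\le0$ they give $p=\Phi$ and $\tau=1$, so let $y\ge0$. The kernel $M(s,s')$ vanishes for $s'>Y$. On $[0,Y]^2$ it is $O(\ep)$, and $M_x=PQ$ and $M_{xx}$ are $O(\ep\Lambda)$. For small $\ep$, the Neumann series shows that $\tau\neq0$ everywhere. It also gives, for $0\le s,s'\le\min(y,Y)$,
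\begin{equation}\label{fg}
|K|+|K_x|\lesssim\ep,\qquad |f|+|f_x|+|f_{xx}|\lesssim E,\qquad E(|g|+|g_x|)\lesssim\ep\Lambda .
\end{equation}
By (\ref{crit}), $b_j\lesssim b_i$ for $i\le j$, and so $\sum_jb_jE_j\lesssim\Phi$. Recall also that $\Phi\ge1$ and $|b_j'|\lesssim b_j$. Hence (\ref{e1}) and (\ref{e2}) give
\begin{equation}\label{key}
E\,\big|\partial_x^i\Omega_0(F,Q(s))\big|\lesssim\ep\,\Phi(y)\qquad\text{for }F=P(y)\text{ or }P_y(y),\quad i=0,1,2 .
\end{equation}
By (\ref{gl}),
\[
p-\Phi=\Pi(y)-\int_0^y\Omega_0(P(y),Q(s))f(y,s)\,ds .
\]
On differentiating in $y$, the boundary term and the term with $f_y=-pK(s,y)$ occur only for $y\le Y$, where $E\lesssim\Phi$. So (\ref{fg}) and (\ref{key}) yield
\[
|\partial(p-\Phi)|\lesssim\ep\Phi\qquad\text{for }\partial=1,\ \partial_x,\ \partial_x^2,\ \partial_y,\ \partial_x\partial_y .
\]
In particular $p>0$ for small $\ep$. By Theorem 1(a) and (c), (\ref{sol}) is a solution of (\ref{hbk}) satisfying (\ref{cp}). The differences $u-\bar u$, $u_x-\bar u_x$ and $u_y-\bar u_y$ are $O(\ep)$. The function $r=pq$ vanishes for $y>Y$, and (\ref{fg}) gives
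\begin{equation}\label{rh}
|r|+|r_x|\lesssim\ep\Lambda,\qquad |h|=\Big|\int_0^yr_x\,dy\Big|\lesssim\ep\Lambda .
\end{equation}
Since $v=u_y+r$ and $w=u_x+h$, this proves (\ref{stab}).

\emph{Convergence.} From now on $0\le y\le Y'$, and the constants may depend on $Y'$. As $p=\mathcal R[M]P$, we have
\begin{equation}\label{beta}
p=\sum_{i=0}^N\beta_ie_i,\qquad \beta_0=\mathcal R[M](1+\Pi),\qquad \beta_i=\mathcal R[M]b_i\quad(i\ge1).
\end{equation}
By the Neumann series and (\ref{kr}), $\mathcal R[M]b$ and its $y$-derivative depend smoothly on $M,M_s,b,b_s$ in the supremum norm. Lemma 3 therefore gives three facts:
\begin{itemize}
\item $\beta_i-b_i$ and its $y$-derivative are $O(\ep)$;
\item $\beta_{i,x}$, $\beta_{i,xx}$ and $\beta_{i,xy}$ are $O(\ep\Lambda)$;
\item in $\Sigma_j$, the functions $M-M^j$ and $(M-M^j)_s$ are $O(\ep e^{-\delta t})$, and hence so are $\beta_i-B_i^j$ and its $y$-derivative.
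\end{itemize}
Put $\alpha_i=\beta_i/b_i^\infty$, $\pi_i=b_i^\infty e_i/\Phi^\infty$ and $\Gamma=p/\Phi^\infty=\sum\alpha_i\pi_i$. Then $\sum\pi_i=1$, and
\begin{equation}\label{gam}
\Gamma_x=\sum_i\pi_i\alpha_{i,x}+\sum_{i<j}(k_j-k_i)\pi_i\pi_j(\alpha_j-\alpha_i).
\end{equation}
We have $\pi_i\pi_j\lesssim\min(e_i/e_{i+1},\,e_j/e_{j-1})$ for $i<j$. Also $e_j/e_{j-1}=e^{(k_j-k_{j-1})(x-c_jt)}$ and $c_1<\dots<c_N$. After decreasing $\delta$, it follows that $\pi_i\pi_j\lesssim e^{-\delta t}$, unless $i=j-1$ and $(x,t)\in\Sigma_j$. In that remaining case, the definition (\ref{phase}) shows that $\alpha_j-\alpha_{j-1}$ and its $y$-derivative are $O(\ep e^{-\delta t})$. Everywhere, $\alpha_j-\alpha_i$ and its $y$-derivative are $O(\ep)$, and the first derivatives of $\pi_i$ in $x$ and $y$ are $O(\pi_i)$.

So (\ref{gam}) and its derivatives give $\Gamma_x,\Gamma_{xx},\Gamma_{xy}=O(\ep\Lambda)$. By the first part of the proof, $\Gamma\ge1/2$ for small $\ep_0$, and $\Gamma_y$ is bounded. Finally,
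\[
u-u^\infty=(\ln\Gamma)_x,\qquad v-v^\infty=(\ln\Gamma)_{xy}+r,\qquad w-w^\infty=(\ln\Gamma)_{xx}+h ,
\]
and (\ref{asy}) follows with (\ref{rh}). \qed

\textbf{Remark 2:} The phase shift cannot be omitted. For $N=1$, (\ref{phase}) gives
\[
b_1^\infty(y)=\frac{b_1(y)}{1+\int_0^y\big(b_1(y)-b_1(s)\big)m_1(s)\,ds}.
\]
The rate in (\ref{asy}) is optimal. If $v_0=u_{0y}$, then $Q=0$, $p=\Phi+\Pi$ and $b_j^\infty=b_j$. At $x=0$,
\[
\Pi_x=(12t)^{-1/3}\big({\rm Ai}(0)\,(1-e^{-\int u_0\,dx})+o(1)\big),
\]
while $\Phi_x$ and $u^\infty$ are exponentially small. So $u-u^\infty$ has exact order $t^{-1/3}$ wherever $\int u_0\,dx\ne0$.

\medskip
\textbf{Theorem 3} Suppose that (\ref{crit}) fails. For every $D$ there are perturbations $(u_0,v_0)$ supported in $D$, arbitrarily small in every $C^n$ norm, for which the Cauchy problem has no solution on $[0,\infty)$. If $k_0\ne0$, they can be chosen so that there is no solution on any interval $[0,T)$ with $T>0$.

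\textbf{Proof} In each case $\lambda>0$ is a small parameter, and the perturbation is $O(\lambda)$ in every $C^n$ norm.

\textbf{Case 1: The left limit of $u$ is positive, $k_0>0$}

Let $\eta(x,y)\not\equiv0$ be any smooth function supported in $D$. Take $u_0=\partial_x\ln(1+\lambda\eta/\Phi|_{t=0})$ and $v_0=u_{0y}$. Then $q^0=0$, $Q=0$ and $p=P=\Phi+\lambda S(t)\eta$. Suppose that a solution exists at some time $t>0$. Then $p>0$, so for each $y$ we have $\lambda S(t)\eta\ge-Ce^{k_0x}$ for $x\le0$. This contradicts Lemma 2.

\textbf{Case 2: The left limit of $u$ is negative, $k_0<0$}

Choose nonzero functions $\eta\in C_c^\infty((-R,0))$ and $a\in C_c^\infty((0,Y))$ with $\int ab_j\,dy=0$ for all $j$. Put
\[
\eta_j=\prod_{i\ne j}(\partial_x+k_i)\eta,\qquad A_j(y)=\int_0^yab_j\,dy,\qquad P=\Phi,\qquad Q=\lambda a(y)\,S(t)\prod_{i=0}^N(\partial_x+k_i)\eta .
\]
By (\ref{inf}), $M(s,s')=\lambda W(s)a(s')$, where $W=\sum b_je_jS(t)\eta_j$. This kernel has rank one, and
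\[
\tau=1+\lambda\sum_jA_je_jS(t)\eta_j,\qquad p=\Phi-\frac{\lambda W}{\tau}\sum_jA_je_j,\qquad q=\frac Q\tau .
\]
At $t=0$, the functions $p-\Phi$ and $q$ are supported in $D$ and are $O(\lambda)$. They define the perturbation $u_0=\partial_x\ln(p/\Phi)$, $v_0=u_{0y}+pq$. By Theorem 1(c), its linear data are the initial values of $P,Q$.

A solution at some time $t>0$ would require $\tau>0$. Choose $y$ with $A_0(y)\ne0$, and divide this inequality by $e_0$. Since the $S(t)\eta_j$ are bounded, we obtain
\[
\lambda A_0\,S(t)\eta_0\ge-Ce^{\omega x}\quad(x\le0),\qquad \omega=\min(-k_0,\,k_1-k_0)>0 .
\]
As $\eta_0\neq0$, this contradicts Lemma 2.

\textbf{Case 3: $k_0=0$, and $b_j/b_{j-1}$ is unbounded on $y\ge0$ for some $j$}

Take $u_0=0$ and $v_0=\lambda\eta$, where $\eta\le0$ is nonzero, smooth and supported in $D$. By the proof of Lemma 3, $Q^0=\lambda\eta/\Phi|_{t=0}+O(\lambda^2)$. For $y\ge Y$, (\ref{B}) becomes
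\[
B^j_{j-1}(y)=b_{j-1}(y)+\sum_{n\ge j}\mu_nb_n(y),\qquad \mu_n=\lambda\iint_D\frac{e^{k_nx}\,b_{j-1}\,\eta}{\Phi|_{t=0}}\,dx\,dy+O(\lambda^2).
\]
For small $\lambda$ all $\mu_n$ are negative. Hence $B_{j-1}^j(y_*)<0$ at some $y_*\ge Y$.

The Neumann series needs smallness of $M$ only on $[0,Y]^2$, and Lemma 3 is locally uniform in $s$ without (\ref{crit}). So (\ref{beta}) holds at $y=y_*$, with bounded $\beta_i$, and $\beta_i\to B_i^j$ in $\Sigma_j$ as $t\to\infty$. On a ray $x=\gamma t$ with $\gamma_j<\gamma<c_j$, we have $e_i/e_{j-1}\to0$ for all $i\neq j-1$. Therefore $p/e_{j-1}\to B^j_{j-1}(y_*)<0$ on this ray. Thus $p$ takes negative values, and by Theorem 1(b) there is no solution on $[0,\infty)$. \qed

\textbf{Remark 3:} For $b_j=e^{l_jy}$, condition (\ref{crit}) reads $k_0=0$ and $l_0\ge l_1\ge\dots\ge l_N$. For instance, the soliton $u=k+k\tanh(kx+ly-16k^3t)$ with $k>0$ is stable exactly when $l\le0$.

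The soliton $u=k\tanh(kx+ly+\omega t)$ of \cite[Sec.4, Case 1]{Xin} has constant $h$. The Galilean symmetry, which replaces $x$ by $x-12h_0t$ and adds $h_0$ to $w$, reduces it to (\ref{wave}) with $k_0=-|k|$ and $k_1=|k|$. It falls under Case 2 for all $l$ and $\omega$.

\section{Discussion and Summary}

The residual symmetry of the HBK system acts on solutions with $v=u_y$. A second linear function $Q$ removes this restriction, and every solution of the Cauchy problem near a resonant soliton is then expressed through two Airy solutions. This gives a complete stability classification of the waves (\ref{wave}) under compactly supported perturbations. They are stable exactly when (\ref{crit}) holds, and a stable wave returns to the same family with the explicit phases (\ref{phase}). Even the perturbations of a resonant soliton with constant slopes lead to $y$-dependent phases, so the arbitrary functions of the variable separation solutions are needed to describe the dynamics.

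Two limits of the result should be noted. The bound (\ref{stab}) holds in the whole plane, but the convergence (\ref{asy}) is proved only on strips. Waves for which $w-u_x$ is not constant, such as those with a cnoidal background, are not covered. They would require the estimates of Sec.3 for a third-order operator with variable coefficients.

\section*{Appendix}

\emph{Eqs.(\ref{red}).} Substituting $v=r+u_y$ and $w=h+u_x$, and using $(uu_y)_{xx}=(uu_x)_{xy}$, gives the first and third equations. Subtracting the first equation from the equation for $v$ gives $r_t+4X_x=0$, where
\[
X=v_{xx}+3vu^2+3uv_x+3vw-(u_{xx}+3uu_x+u^3+3uh)_y-3(ur)_x=r_{xx}+3u^2r+3hr-3uh_y .
\]
Since $h_y=r_x$, this is the second equation. For $u=p_x/p$ and $r=pq$,
\[
u_{xx}+3uu_x+u^3=p_{xxx}/p,\qquad r_{xx}-3ur_x+3u^2r=p_{xx}q-p_xq_x+pq_{xx}.
\]

\emph{Eqs.(\ref{idA}).} With $\chi_x=fq$, the Leibniz rule gives
\[
\begin{aligned}
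L(p\chi)&=\chi Lp+p\chi_t+12p_{xx}fq+12p_x(fq)_x+4p(fq)_{xx}+12hpfq\\
&=\chi Lp+p\big(\chi_t+J(f,q)\big)+12(pq)_xf_x+12(p_xq)_xf .
\end{aligned}
\]
The last two terms cancel in $(Lf)_y=-L(p\chi)+12h_yf_x+12z_yf$. The operator $L^\dagger$ is $L$ with $z$ replaced by $h_x-z$, and $(h_x-z)_y=(pq_x)_x$. So the second identity follows by exchanging $(p,f)$ and $(q,g)$.

\emph{Eqs.(\ref{idB}).} The first identity is immediate. For the second,
\[
\begin{aligned}
J(p\chi,g)&=\chi J(p,g)+4\big[(2p_xq+pq_x)fg+pq(f_xg-fg_x)\big],\\
J(f,q\theta)&=\theta J(f,q)+4\big[(2pq_x+p_xq)fg-pq(f_xg-fg_x)\big].
\end{aligned}
\]
The two last terms add up to $12(pq)_xfg$, which cancels in $J(f,g)_y=-J(p\chi,g)-J(f,q\theta)+12h_yfg$.

\end{document}
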